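\documentclass[11pt,a4paper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lnorm}[1]{\left\|#1\right\|_{L^2}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\med}{med}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
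\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\title{Random Function Iterations in Hilbert Space: Convergence and the Optimal Rate of Asymptotic Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random function iterations on a separable Hilbert space that are $\alpha$-firmly nonexpansive in expectation. The mappings need not have common fixed points. If an invariant measure exists, then from every initialization the laws $\mu_k$ of the iterates converge to an invariant measure with respect to the weak topology of the space. In finite dimensions the iterates approach a stationary solution almost surely. This extends a theorem of Hermer, Luke and Sturm, which requires a Euclidean space and uniform regularity of the individual mappings. We also determine the optimal dimension-free rate of asymptotic regularity. For iterations on the unit ball, the worst-case value of the Wasserstein residual $W_2(\mu_k,\mu_{k+1})$ is $(2+o(1))/\sqrt{\log_2\log k}$, for every $\alpha\in(0,1)$. A single averaged mapping with additive noise already attains this rate, whereas without noise the residual is $O(1/\sqrt{k})$.
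\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification:} Primary 60J05, 47H09, 47J26; Secondary 37H12, 65C40, 65K05.}

\section{Introduction}

A random function iteration (RFI) is a Markov chain $X_{k+1}=T_{\xi_k}X_k$, where the mappings $T_i$ act on a common space and the indices $\xi_k$ are i.i.d. When the mappings have no common fixed point, the iterates cannot be expected to converge. One looks instead for an invariant measure of the associated Markov operator. Hermer, Luke and Sturm \cite{HLS20} call this the \emph{stochastic fixed point problem}.

A simple instance is the fixed point iteration of an averaged mapping $F$ with persistent evaluation errors,
\begin{equation}\label{eq:noisy}
X_{k+1}=FX_k+\eta_{\xi_k}.
\end{equation}
Without errors, two facts are classical. If $F$ has a fixed point, the iterates converge weakly in any Hilbert space \cite{Opial}. Moreover, the residual $\norm{x_{k+1}-x_k}$ is $O(1/\sqrt k)$, with a constant that depends on neither the dimension nor the particular mapping; this holds even in normed spaces \cite{BB96,CSV}. Our aim is to find the counterparts of both facts for the laws $\mu_k$ of an RFI.

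The closest earlier result is \cite[Theorem 2.18]{HLS20}, published as \cite[Theorem 2.9]{HLS23a}. It gives convergence of $(\mu_k)$ in $\mathbb{R}^n$ when an invariant measure exists and every $T_i$ is $\alpha_i$-firmly nonexpansive with $\sup_i\alpha_i<1$. Its proof relies on the Besicovitch covering property, and so on finite dimensionality. For mappings that are regular only \emph{in expectation}, convergence with rates is proved in \cite[Theorem 2.19]{HLS20} and \cite{HLS23b} under an additional assumption of metric subregularity. Luke \cite{Luke} shows that regularity in expectation is the natural property of blockwise algorithms, and conjectures that some of the convergence results for individually regular mappings fail in this class without compactness. Almost sure convergence is available for consistent problems \cite{HLS19,CP15} and for vanishing step sizes; see \cite{Mad} for a recent account. For cocoercive flows on the Wasserstein space, in which mass moves along a deterministic velocity field, the residual is $o(t^{-1/2})$ \cite{BDL}. We know of no earlier universal rate for inconsistent RFI.

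We establish (i) \emph{convergence} in every separable Hilbert space under regularity in expectation alone, with a description of all invariant measures; (ii) a \emph{universal rate} of order $(\log\log k)^{-1/2}$ for $W_2(\mu_k,\mu_{k+1})$; and (iii) \emph{optimality} of this rate and of its leading constant, already for \eqref{eq:noisy}. Section \ref{sec:setup} introduces the setting and ends with the statements of these results. They are proved in Section \ref{sec:theory}. Section \ref{sec:examples} treats stochastic gradient and projection methods, and shows that the convergence theorem does not extend to Hadamard spaces. Auxiliary facts are collected in the appendix.

\section{RFI and the Stochastic Fixed Point Problem}\label{sec:setup}

Throughout, $H$ is a separable real Hilbert space and $\Nbb$ contains $0$. For closed $G\subset H$, the Borel probability measures on $G$ are denoted by $\Pscr(G)$, and those with finite second moment by $\Pscr_2(G)$. We write $\Lcal(X)$ for the law of $X$, $\Lnorm{X}:=(\E\norm{X}^2)^{1/2}$, and $*$ for convolution. The Wasserstein distance $W_p(\mu,\nu)$ is the infimum of $(\E\norm{X-Y}^p)^{1/p}$ over all couplings of $\mu$ and $\nu$. Tightness and the Prokhorov--L\'evy metric always refer to the norm topology. For a sequence $(a_k)$ we put $\Delta a_k:=a_{k+1}-a_k$.

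\subsection{Markov operators and stationary solutions}

Let $T_i:H\to H$ be indexed by a measurable space $I$. The following is a standing assumption.

\begin{assumption}\label{ass:1}
The update function $\Phi(x,i):=T_ix$ is jointly measurable. The indices $(\xi_k)_{k\in\Zbb}$ are i.i.d.\ copies of an $I$-valued random variable $\xi$, and $X_0\sim\mu_0$ is independent of them.
\end{assumption}

The Markov operator is $\mu\Pcal:=\Lcal(T_\xi X)$, where $X\sim\mu$ is independent of $\xi$. Thus $\mu_k:=\Lcal(X_k)=\mu_0\Pcal^k$. The set of invariant probability measures is $\inv\Pcal$. The indices at negative times are used only in the next definition, which supplies a substitute for fixed points.

\begin{definition}[stationary solution]
A \emph{stationary solution} is a sequence $Z_k=z(\xi_{k-1},\xi_{k-2},\dots)$, $k\in\Zbb$, where $z:I^{\Nbb}\to H$ is measurable and $Z_{k+1}=T_{\xi_k}Z_k$ almost surely.
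\end{definition}

Since $Z_0$ is independent of $\xi_0$, the law of $Z_0$ is invariant.

\subsection{Regularity}

\begin{assumption}\label{ass:2}
There is a measurable function $c:I\to(0,\infty)$ such that, for all $x,y\in H$,
\begin{equation}\label{eq:A}
\E\norm{T_\xi x-T_\xi y}^2+\E\left[c(\xi)\norm{(x-T_\xi x)-(y-T_\xi y)}^2\right]\le\norm{x-y}^2 .
\end{equation}
\end{assumption}

If \eqref{eq:A} holds with the constant $c=(1-\alpha)/\alpha$, $\alpha\in(0,1)$, then $\Phi$ is called \emph{$\alpha$-firmly nonexpansive ($\alpha$-fne) in expectation}, as in \cite[Definition 2.10]{HLS20}. The individual mappings may then be expansive. For a single mapping this is the usual notion of an $\alpha$-fne, or averaged, mapping. Indeed, for this constant $c$ and all $u,u^+\in H$,
\begin{equation}\label{eq:identity}
\norm{u^+}^2-\norm{u}^2+c\norm{u^+-u}^2=\alpha\left(\norm{u+\tfrac1\alpha(u^+-u)}^2-\norm{u}^2\right).
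\end{equation}

Assumption \ref{ass:2} also holds if each $T_i$ is $\alpha_i$-fne, even when $\sup_i\alpha_i=1$. Take for $c(i)$ the largest admissible constant in $(0,1]$; it is measurable because it can be computed on a countable dense set of pairs.

By Fubini's theorem, \eqref{eq:A} holds conditionally for random points $(x,y)$ independent of $\xi$. In particular, $\Pcal$ is nonexpansive in $W_2$. The functions $\Phi$ and $c$ depend on only countably many measurable subsets of $I$, so they factor through a measurable mapping $I\to\{0,1\}^{\Nbb}$. We may therefore assume that $I$ is a standard Borel space.

\subsection{Main Results}

\begin{thm}[convergence in Hilbert space]\label{t:conv}
Let Assumption \ref{ass:2} hold and let $\inv\Pcal\neq\emptyset$.
\begin{enumerate}[(i)]
\item There is a stationary solution $(Z_k)$. The set
\[
C:=\{v\in H\mid (Z_k+v)\text{ is a stationary solution}\}
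\]
is closed and convex, and with $\pi_*:=\Lcal(Z_0)$ we have $\inv\Pcal=\{\pi_**\nu\mid\nu\in\Pscr(C)\}$.
\item For every $\mu_0\in\Pscr(H)$ there is a $C$-valued random variable $V$ such that, for all $y\in H$, $\ip{X_k-Z_k-V}{y}\to0$ in probability. The invariant measure $\pi^{\mu_0}:=\pi_**\Lcal(V)$ satisfies
\[
\int f\,d\mu_k\to\int f\,d\pi^{\mu_0}
\]
for every bounded, weakly sequentially continuous $f:H\to\mathbb{R}$.
\item The following are equivalent, and they hold whenever $\dim H<\infty$: the sequence $(\mu_k)$ is tight; $\mu_k\to\pi^{\mu_0}$ in the Prokhorov--L\'evy metric; $\norm{X_k-Z_k-V}\to0$ almost surely.
\item If the conditions in (iii) hold, $c$ is constant, and $\Pscr_2(H)$ contains $\mu_0$ and some invariant measure, then $W_2(\mu_k,\pi^{\mu_0})\to0$.
\end{enumerate}
\end{thm}

The weak topology in (ii) cannot be replaced by the norm topology, even for a single mapping \cite{GL}. Part (i) extends the observation in \cite[Section 3.7.1]{HLS20} that ergodic measures in $\mathbb{R}^n$ are translates of each other. The next statement shows that, in Hilbert spaces and with zero violation, the convergence assertion of \cite[Theorem 2.19]{HLS20} holds without metric subregularity.

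\begin{cor}[convergence on subsets]\label{c:subsets}
Let $G\subset H$ be closed, and suppose that its bounded subsets are relatively compact. Let $T_i:G\to G$ be $\alpha$-fne in expectation on $G$ and let $\inv\Pcal\ne\emptyset$. For every $\mu_0\in\Pscr(G)$, the sequence $(\mu_k)$ converges to an invariant measure in the Prokhorov--L\'evy metric. It converges in $W_2$ if $\Pscr_2(G)$ contains $\mu_0$ and some invariant measure.
\end{cor}

For rates we use the residual $W_2(\mu_k,\mu_{k+1})=W_2(\mu_k,\mu_k\Pcal)$ of the stochastic fixed point problem.

\begin{thm}[universal rate of asymptotic regularity]\label{t:rate}
Let $\Phi$ be $\alpha$-fne in expectation, and let $\mu_0\in\Pscr_2(H)$ and $\pi\in\inv\Pcal\cap\Pscr_2(H)$. Put $R:=W_2(\mu_0,\pi)$ and $\sigma:=\Lnorm{Z_0-\E Z_0}$; by Theorem \ref{t:conv}(i), $\sigma^2$ is the least variance of an invariant measure. For all integers $J\ge1$ and $k\ge(3J)^{2^{J+1}}$,
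\begin{equation}\label{eq:rate}
W_2(\mu_k,\mu_{k+1})\le\frac{2\sigma}{\sqrt J}+\frac{\sigma}{J\sqrt{1-\alpha}}+\sqrt{\frac{\alpha}{1-\alpha}}\,\frac{R}{k^{1/4}} .
\end{equation}
\end{thm}

The largest admissible $J$ is asymptotic to $\log_2\log k$. Slow as this rate is, it cannot be improved. Let $\Lambda_\alpha(k)$ be the supremum of $W_2(\mu_k,\mu_{k+1})$ over all separable Hilbert spaces, all RFI that are $\alpha$-fne in expectation and whose mappings send the closed unit ball into itself, and all $\mu_0$ supported in that ball.

\begin{thm}[the optimal rate]\label{t:sharp}
For every $\alpha\in(0,1)$,
\[
\lim_{k\to\infty}\sqrt{\log_2\log k}\;\Lambda_\alpha(k)=2 .
\]
The limit is unchanged if $W_2$ is replaced by $W_1$ and the supremum is restricted to iterations \eqref{eq:noisy} in Euclidean spaces, with $F$ an $\alpha$-fne mapping, finitely many noise values, and a deterministic initial point.
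\end{thm}

The dimension of our extremal examples grows with $k$. We do not determine the best rate in a fixed dimension.

\section{Background Theory and Proofs}\label{sec:theory}

We first construct stationary solutions, and then compare the RFI with a stationary solution driven by the same indices. Assumption \ref{ass:2} is in force in Sections \ref{sec:structure}--\ref{sec:rates}.

\subsection{Existence and structure of invariant measures}\label{sec:structure}

\begin{prop}[existence on bounded sets]\label{p:exist}
If a nonempty bounded closed convex set $G$ satisfies $T_i(G)\subset G$ for all $i$, then there is a stationary solution with values in $G$.
\end{prop}
\begin{proof}
The $G$-valued functions form a bounded closed convex subset of $L^2(I^{\Nbb};H)$, where $I^{\Nbb}$ carries the product measure. The self-mapping $(\mathbf{T}z)(i_0,i_1,\dots):=T_{i_0}z(i_1,i_2,\dots)$ of this set is nonexpansive by \eqref{eq:A}. It has a fixed point by Proposition \ref{p:tools}(a).
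\end{proof}

The next lemma is a moment-free form of the argument on constant expected separation in \cite[Section 3.7]{HLS20}.

\begin{lemma}[rigidity]\label{l:rigid}
Let $(Y,Y')$ be independent of $\xi$. If $\norm{T_\xi Y-T_\xi Y'}$ and $\norm{Y-Y'}$ have the same law, then $T_\xi Y-T_\xi Y'=Y-Y'$ almost surely.
\end{lemma}
\begin{proof}
Let $\psi\ge0$ be the second expectation in \eqref{eq:A}, evaluated at $(x,y)=(Y,Y')$, and let $f(s):=s/(1+s)$. Jensen's inequality, applied conditionally on $(Y,Y')$, gives
\[
\E f(\norm{Y-Y'}^2)=\E f(\norm{T_\xi Y-T_\xi Y'}^2)\le\E f(\norm{Y-Y'}^2-\psi).
\]
As $f$ is bounded and strictly increasing, $\psi=0$ almost surely. Since $c>0$, the claim follows.
\end{proof}

We apply this to the conditional law of a stationary chain given the noise. That law is known in random dynamics as the statistical equilibrium, and it is commonly studied through the two-point motion; see \cite{FGS} and its references.

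\begin{prop}[decomposition]\label{p:decomp}
Every $\pi\in\inv\Pcal$ is the law of $Z_0+V$, where $(Z_k)$ is a stationary solution, $V$ is independent of $(\xi_k)_{k\in\Zbb}$, and $(Z_k+v)$ is a stationary solution for $\Lcal(V)$-almost every $v$. Any two stationary solutions differ by a deterministic constant.
\end{prop}
\begin{proof}
By invariance and Kolmogorov's extension theorem there is a stationary sequence $(Y_k,\xi_k)_{k\in\Zbb}$ with $Y_k\sim\pi$ and $Y_{k+1}=T_{\xi_k}Y_k$, such that $(\xi_j)_{j\ge k}$ is independent of $\mathcal{G}_k:=\sigma(Y_j,\xi_{j-1}: j\le k)$. Write $\omega:=(\xi_j)_{j\in\Zbb}$. The conditional law of $Y_k$ given $\omega$ then has the form $\kappa_k=\kappa(\xi_{k-1},\xi_{k-2},\dots)$, with a kernel $\kappa$ that does not depend on $k$.

Let $(Y'_k)$ be a conditionally independent copy of $(Y_k)$ given $\omega$. The conditional law of $(Y_k,Y'_k)$ is $\kappa_k\otimes\kappa_k$. Hence $(Y_0,Y_0')$ is independent of $\xi_0$ and has the same law as $(Y_1,Y_1')$. Lemma \ref{l:rigid} yields $Y_1-Y_0=Y_1'-Y_0'$. These two variables are conditionally independent given $\omega$, so their common value is a function $b(\omega)$. Thus $\kappa_1$ is the translate of $\kappa_0$ by $b(\omega)$.

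Put $\widetilde Z_k:=\med(\kappa_k)$, with the median of Lemma \ref{l:median}. Then $\Delta\widetilde Z_0=b(\omega)=\Delta Y_0$. By stationarity, $\widetilde V:=Y_k-\widetilde Z_k$ almost surely does not depend on $k$. It is therefore measurable, up to null sets, with respect to every $\mathcal{G}_k$. So it is independent of $(\xi_j)_{j\ge k}$ for every $k$, and hence of $\omega$. Applying Fubini's theorem to
\[
T_{\xi_0}(\widetilde Z_0+\widetilde V)=\widetilde Z_1+\widetilde V
\]
shows that $(\widetilde Z_k+v)$ is a stationary solution for $\Lcal(\widetilde V)$-almost every $v$. Fix one such $v$ and set $Z_k:=\widetilde Z_k+v$ and $V:=\widetilde V-v$.

If $(Z_k)$ and $(Z_k')$ are stationary solutions, Lemma \ref{l:rigid} gives $Z_1-Z_1'=Z_0-Z_0'$. This difference is a shift-invariant function of $\omega$, so it is constant by ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}(i)]
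Fix a stationary solution $(Z_k)$. By Proposition \ref{p:decomp}, every invariant measure has the form $\pi_**\nu$ with $\nu(C)=1$. Conversely, such a measure is a mixture of the invariant measures $\Lcal(Z_0+v)$, $v\in C$. It remains to show that $C$ is closed and convex. For $x,d\in H$ define
\[
g(x,d):=\E\left[T_\xi(x+d)-T_\xi x\right],\qquad Sd:=\E\, g(Z_0,d).
\]
By \eqref{eq:A},
\begin{equation}\label{eq:g}
\begin{gathered}
\norm{g(x,d)}\le\norm{d},\qquad \norm{g(x,d)-g(x,d')}\le\norm{d-d'},\\
\norm{g(x,d)-g(x',d)}\le2\min\{\norm{x-x'},\norm{d}\}.
\end{gathered}
\end{equation}
In particular $S$ is nonexpansive. The variable $T_{\xi_0}(Z_0+v)-Z_1$ has mean $Sv$ and second moment at most $\norm{v}^2$. It therefore equals $v$ almost surely if and only if $Sv=v$. Hence $C=\Fix S$, which is closed and convex by Proposition \ref{p:tools}(b).
\end{proof}

\subsection{Convergence theory}

Let $\Fcal_k:=\sigma(X_0,\xi_j:j<k)$ and $D_k:=X_k-Z_k$. For $v\in C$ and $k\in\Nbb$, inequality \eqref{eq:A} gives
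\begin{equation}\label{eq:fejer}
\E\left[\norm{D_{k+1}-v}^2+c(\xi_k)\norm{\Delta D_k}^2\,\middle|\,\Fcal_k\right]\le\norm{D_k-v}^2 .
\end{equation}
On each event $\{\norm{D_0}\le\rho\}\in\Fcal_0$, the sequence $\norm{D_k-v}^2$ is a nonnegative supermartingale. Letting $\rho\to\infty$ and using a countable dense subset of $C$, we find that almost surely
\begin{equation}\label{eq:limits}
\lim_k\norm{D_k-v}\quad\text{exists and is finite for all }v\in C.
\end{equation}
Since $0\in C$, the sequence $(D_k)$ is almost surely bounded. The next lemma shows that it consists asymptotically of fixed points of the deterministic mapping $S$.

For $m\in\Nbb$ choose a measurable $z_m:I^m\to H$ such that the variables $Z^m_k:=z_m(\xi_{k-1},\dots,\xi_{k-m})$ satisfy $Z_0^m\to Z_0$ in probability as $m\to\infty$.

\begin{lemma}[averaging]\label{l:avg}
$D_k-SD_k\to0$ in probability.
\end{lemma}
\begin{proof}
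Fix $\rho>0$ and write $\E_\rho[\,\cdot\,]:=\E[\1_{\{\norm{D_0}\le\rho\}}\,\cdot\,]$. By \eqref{eq:fejer},
\[
\sup_k\E_\rho\norm{D_k}^2\le\rho^2,\qquad\sum_k\E_\rho\left[c(\xi_k)\norm{\Delta D_k}^2\right]\le\rho^2 .
\]
The variables $c(\xi_k)$ are positive and identically distributed, so $\Delta D_k\to0$ in probability on $\{\norm{D_0}\le\rho\}$. Boundedness in $L^2$ then gives $\E_\rho\norm{\Delta D_k}\to0$. Because $\E[D_{k+1}\mid\Fcal_k]=g(Z_k,D_k)$, it follows that $\E_\rho\norm{g(Z_k,D_k)-D_k}\to0$. For fixed $m$ we also have $\E_\rho\norm{D_{k+m}-D_k}\to0$, so by \eqref{eq:g}
\[
\E_\rho\norm{g(Z_{k+m},D_k)-D_k}\to0\qquad(k\to\infty).
\]
Put $S_md:=\E\,g(Z_0^m,d)$. Since $Z^m_{k+m}$ is independent of $\Fcal_k$,
\begin{align*}
D_k-SD_k={}&\E[D_k-g(Z_{k+m},D_k)\mid\Fcal_k]\\
&+\E[g(Z_{k+m},D_k)-g(Z^m_{k+m},D_k)\mid\Fcal_k]+(S_mD_k-SD_k).
\end{align*}
We estimate the last two terms by \eqref{eq:g} and the inequality $\min\{a,d\}\le\min\{a,K\}+d^2/K$, valid for $a,d\ge0$ and $K>0$. This yields
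\[
\limsup_k\E_\rho\norm{D_k-SD_k}\le4\,\E\min\{\norm{Z_0-Z_0^m},K\}+4\rho^2/K .
\]
Let $m\to\infty$ and then $K\to\infty$. Since $\rho$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}(ii)--(iv)]
(ii) We use Opial's argument \cite{Opial} pathwise, as in \cite{CP15}. By \eqref{eq:limits}, almost surely $\ip{D_k}{v-v'}$ converges for all $v,v'\in C$. Hence $(D_k)$ has at most one weak cluster point in $C$. By Lemma \ref{l:avg}, every subsequence has a further subsequence along which $D_k-SD_k\to0$ almost surely. Along the latter, all weak cluster points lie in $\Fix S=C$, by Proposition \ref{p:tools}(b). So $D_k$ converges weakly along it, almost surely, to a $C$-valued random variable $V$ that does not depend on the subsequence. This proves that $\ip{D_k-V}{y}\to0$ in probability.

The variable $V$ is a limit in probability of $\Fcal_n$-measurable variables $V_n$. For $k\ge n+m$, the variables $Z_k^m$ and $V_n$ are independent, and the law of $Z_k-Z_k^m$ does not depend on $k$. Therefore
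\begin{equation}\label{eq:mix}
\Lcal(Z_k+V)\to\pi_**\Lcal(V)\quad\text{in the Prokhorov--L\'evy metric.}
\end{equation}
Let $(e_j)$ be an orthonormal basis and put $\norm{x}_w:=\sum_j2^{-j}|\ip{x}{e_j}|$. This norm metrizes the weak topology on closed balls, which are weakly compact. A function $f$ as in the statement is thus uniformly $\norm{\cdot}_w$-continuous on each ball. Both $X_k$ and $Z_k+V$ are bounded in probability, and $\norm{X_k-Z_k-V}_w\to0$ in probability. Hence $f(X_k)-f(Z_k+V)\to0$ in probability. Since $f$ is bounded and norm continuous, \eqref{eq:mix} completes the proof.

(iii) If $(\mu_k)$ is tight, then so are the laws of $D_k-V$. On a compact set, $\norm{\cdot}_w$ and $\norm{\cdot}$ induce the same topology, so $\norm{D_k-V}\to0$ in probability. By \eqref{eq:limits} the convergence is almost sure. Almost sure convergence and \eqref{eq:mix} imply convergence in the Prokhorov--L\'evy metric, which in turn implies tightness. In finite dimensions $(\mu_k)$ is tight because $X_k$ is bounded in probability.

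(iv) By (i) and Fubini's theorem $Z_0\in L^2$, and so $D_0\in L^2$. By \eqref{eq:fejer}, the sum $\Sigma:=\sum_j\norm{\Delta D_j}^2$ is integrable. Let $h_K(d)$ be the squared distance from $d$ to the ball of radius $K$ about the origin. The gradient $\nabla h_K(d)$ is $2$-Lipschitz and is a nonnegative multiple of $d$, and both $h_K$ and $\nabla h_K$ vanish on that ball. Consequently
\[
h_K(D_{k+1})\le h_K(D_k)+\ip{\nabla h_K(D_k)}{\Delta D_k}+\1_{\{\sup_j\norm{D_j}>K\}}\norm{\Delta D_k}^2 .
\]
The inner product has nonpositive expectation because $\norm{g(Z_k,D_k)}\le\norm{D_k}$. Summing gives
\[
\sup_k\E\,h_K(D_k)\le\E\,h_K(D_0)+\E\big[\1_{\{\sup_j\norm{D_j}>K\}}\Sigma\big]\to0\qquad(K\to\infty).
\]
Thus $\norm{D_k}^2$ is uniformly integrable, and hence so is $\norm{X_k}^2$. Now apply Proposition \ref{p:tools}(d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:subsets}]
Extend $\Phi$ to $H$ by Lemma \ref{l:extend}. The iterates remain in $G$ and are bounded in probability, so $(\mu_k)$ is tight. Theorem \ref{t:conv} applies, and the limit is supported in the closed set $G$.
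\end{proof}

\subsection{Rates of asymptotic regularity}\label{sec:rates}

We work under the hypotheses of Theorem \ref{t:rate}, with $c=(1-\alpha)/\alpha$. As noted above, $Z_0\in L^2$. We split the stationary solution according to the length of its memory:
\[
M^m_t:=\E[Z_t\mid\xi_{t-1},\dots,\xi_{t-m}],\qquad U_t^m:=Z_t-M_t^m,\qquad v_m:=\Lnorm{U^m_t}^2 .
\]
Then $v_0=\sigma^2$, and $\Lnorm{U_t^m-U_t^n}^2=v_m-v_n$ for $m\le n$. Firm nonexpansiveness forces the part with long memory to move slowly.

\begin{lemma}[slow remainder]\label{l:slow}
For all $n\in\Nbb$ and $t\in\Zbb$, $\ \Lnorm{U^n_{t+1}-U^n_t}^2\le(v_n-v_{n+1})/(1-\alpha)$.
\end{lemma}
\begin{proof}
Obtain $Z'$ from $Z$ by replacing the indices before time $t-n$ with independent copies. Given $\mathcal{A}:=\sigma(\xi_{t-n},\dots,\xi_t)$, the pairs $(Z_t,Z_{t+1})$ and $(Z'_t,Z'_{t+1})$ are i.i.d.\ with mean $(M^n_t,M^{n+1}_{t+1})$. Inequality \eqref{eq:A} for $(Z_t,Z_t')$ therefore reads
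\[
2v_{n+1}+2c\Lnorm{U^{n+1}_{t+1}-U_t^n}^2\le2v_n .
\]
The variable $U^{n+1}_{t+1}-U_t^n$ has conditional mean zero given $\mathcal{A}$. The variable $U^n_{t+1}-U^{n+1}_{t+1}$ is $\mathcal{A}$-measurable and has squared norm $v_n-v_{n+1}$. The two are orthogonal, and $1+1/c=1/(1-\alpha)$.
\end{proof}

\begin{prop}[two-scale estimate]\label{p:twoscale}
For $0\le m\le k$ and $n\ge m$,
\[
W_2(\mu_k,\mu_{k+1})\le2\sqrt{v_m-v_n}+(2m+1)\left(\sqrt{\frac{v_n-v_{n+1}}{1-\alpha}}+\frac{R}{\sqrt{c\,(k-m+1)}}\right).
\]
\end{prop}
\begin{proof}
Write $\pi=\Lcal(Z_0+V)$ with $V$ a $C$-valued variable independent of the indices. In this proof only, we let $X_0$ depend on the past: couple it optimally with $Z_0+V$, keeping $(X_0,V,(\xi_t)_{t<0})$ independent of $(\xi_t)_{t\ge0}$. Put $D_t:=X_t-Z_t$ and $\delta_t:=\Lnorm{\Delta D_t}$. Applying \eqref{eq:A} to $X_t$ and $Z_t+V$ gives $\sum_{t\ge0}\delta_t^2\le R^2/c$.

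Fix $s\in\{0,\dots,k-m\}$ and insert one independent index at time $s$. That is, let $\xi'_t:=\xi_t$ for $t<s$, let $\xi_s'$ be a new copy of $\xi$, and let $\xi'_{t+1}:=\xi_t$ for $t\ge s$. Primes denote the objects built from $(X_0,V,\xi')$; they have the same laws as the unprimed ones. With $B_t:=U^n_t+D_t$ we have
\[
X_t=M_t^m+(U_t^m-U_t^n)+B_t .
\]
Compare $X_{s+m}$ with $X'_{s+m+1}$. Their last $m$ indices agree, so the first terms coincide. The second terms each have norm $\sqrt{v_m-v_n}$. For the third terms we use $B_s=B'_s$, sum the $2m+1$ increments, and apply Lemma \ref{l:slow}. Since $\Pcal$ is nonexpansive in $W_2$,
\begin{align*}
W_2(\mu_k,\mu_{k+1})&\le\Lnorm{X_{s+m}-X'_{s+m+1}}\\
&\le2\sqrt{v_m-v_n}+(2m+1)\sqrt{\frac{v_n-v_{n+1}}{1-\alpha}}+\sum_{t=s}^{s+m-1}\delta_t+\sum_{t=s}^{s+m}\delta_t .
\end{align*}
Average over $s$. By the Cauchy--Schwarz inequality, the mean of any $k-m+1$ consecutive $\delta_t$ is at most $R/\sqrt{c(k-m+1)}$.
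\end{proof}

For consistent problems $\sigma=0$, and the choice $m=n=0$ recovers the classical bound $R/\sqrt{c(k+1)}$. In general we choose $m$ and $n$ by pigeonholing over rapidly growing scales, as in energy increment arguments.

\begin{proof}[Proof of Theorem \ref{t:rate}]
Set $m_0:=0$ and $m_{j+1}:=m_j+J(2m_j+1)^2$. Since $(v_m)$ is nonnegative and nonincreasing with $v_0=\sigma^2$, there is $j<J$ with $v_{m_j}-v_{m_{j+1}}\le\sigma^2/J$. Put $m:=m_j$. There is then $n\in[m_j,m_{j+1})$ such that
\[
v_m-v_n\le\frac{\sigma^2}{J},\qquad v_n-v_{n+1}\le\frac{\sigma^2}{J^2(2m+1)^2}.
\]
The numbers $y_l:=3J(2m_l+1)$ satisfy $y_0=3J$ and $y_{l+1}\le y_l^2$. Hence $2m+1\le(3J)^{2^{J-1}}/3\le k^{1/4}/3$, and in particular $k-m+1\ge k/2$. Inserting these bounds into Proposition \ref{p:twoscale} gives \eqref{eq:rate}.
\end{proof}

\subsection{Optimality of the rate}

The proof above suggests what an extremal example must look like. Its variance should be spread evenly over about $\log_2\log k$ time scales, each roughly the square of the preceding one. We embed index histories in a Hilbert space with this property and then extend the dynamics by Kirszbraun's theorem. This use of extension theorems is standard in worst-case analysis; see, for example, \cite{RTBG}.

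Fix $\alpha\in(0,1)$, $c:=(1-\alpha)/\alpha$ and $q\in(1,5/4]$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $\alpha$ and $q$.

A \emph{history} is a sequence $h=(h_s)_{s\in\Nbb}$ of distinct integers, with $h_0$ regarded as the most recent one. If $i$ does not occur in $h$, then $ih$ denotes the history $(i,h_0,h_1,\dots)$. For two distinct histories $h,h'$ we always write
\[
t:=\min\{s\mid h_s\ne h'_s\}.
\]
Let $(e_\omega)$ be an orthonormal family indexed by the finite words $\omega$ of integers. For a pair of mappings $(\varphi,\varphi^+)$ from histories into a Hilbert space, define the \emph{defect}
\[
Q_\varphi:=\norm{u^+}^2-\norm{u}^2+c\norm{u^+-u}^2,\qquad u:=\varphi(h)-\varphi(h'),\quad u^+:=\varphi^+(h)-\varphi^+(h').
\]
Defects add under orthogonal direct sums. The inequality $Q_\varphi\le0$ says that $\varphi(h)\mapsto\varphi^+(h)$ is $\alpha$-fne. We first construct a bounded pair with strictly negative defect, which will absorb the errors of the main construction.

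\begin{lemma}[polynomial slack]\label{l:slack}
There are bounded mappings $\Gamma,\Gamma^+$ and a bounded family of vectors $(\eta_i)_{i\in\Zbb}$ such that $\Gamma(ih)=\Gamma^+(h)+\eta_i$ and $Q_\Gamma\le-(1+t)^{-q}$.
\end{lemma}
\begin{proof}
For $m\ge1$ let $L_m:=\lceil m^{2/3}\rceil$ and $w_m(s):=L_m^{-3/2}\max\{0,\min\{s,2L_m-s\}\}$. Then $\sum_sw_m(s)^2\le2$ and $\sum_s(\Delta w_m(s))^2=2L_m^{-2}$. Define
\[
\gamma_m(h):=\sum_{s\ge0}w_m(s)\,e_{h_s\dots h_{s+m-1}},\qquad\gamma_m^+(h):=\sum_{s\ge0}w_m(s+1)\,e_{h_s\dots h_{s+m-1}} .
\]
Each sum runs over orthonormal vectors. Since $w_m(0)=0$, we have $\gamma_m(ih)=\gamma_m^+(h)$. For this pair $\norm{u}\lesssim1$ and $\norm{u^+-u}\lesssim1/L_m$, so in all cases
\[
Q_{\gamma_m}\lesssim1/L_m .
\]

Suppose now that $2L_m\le t$. Then only terms with $s<t$ occur in $u$ and $u^+$. Put $f_s:=e_{h_s\dots h_{s+m-1}}-e_{h'_s\dots h'_{s+m-1}}$ and $s_m:=\max\{t-m+1,0\}$. For $s<t$ both words in $f_s$ begin with $h_s$, so these vectors are pairwise orthogonal. Moreover $f_s=0$ for $s<s_m$, and $\norm{f_s}^2=2$ for $s_m\le s<t$. Telescoping gives
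\[
Q_{\gamma_m}=-2w_m(s_m)^2+2c\sum_{s\ge s_m}(\Delta w_m(s))^2 .
\]
The last sum is at most $2L_m^{-2}$. It vanishes unless $s_m<2L_m$, which implies $m>t/3$. Therefore, for $t\ge1$,
\begin{align*}
\sum_mm^{-q}Q_{\gamma_m}&\le-2\sum_{2L_m\le t}m^{-q}w_m(s_m)^2+O\Big(\sum_{m>t/3}m^{-q-4/3}\Big)+O\Big(\sum_{2L_m>t}m^{-q-2/3}\Big)\\
&=-2\sum_{2L_m\le t}m^{-q}w_m(s_m)^2+O(t^{-q-1/3})+O(t^{-q-(q-1)/2}).
\end{align*}
For large $t$ consider $m=t+1-s$ with $\frac12t^{2/3}\le s\le\frac34t^{2/3}$. There are at least $t^{2/3}/5$ such $m$. They satisfy $m\le t$ and $L_m=(1+o(1))t^{2/3}$, so $2L_m\le t$ and $w_m(s_m)^2=s^2/L_m^3\ge t^{-2/3}/5$. Hence there is $t_0$ such that
\[
\sum_mm^{-q}Q_{\gamma_m}\le-\tfrac1{25}(1+t)^{-q}\qquad(t\ge t_0).
\]
For $t<t_0$ the left-hand side is bounded above by a constant.

To handle these $t$, let $\beta(h):=\sum_s(1-\alpha)^se_{h_s}$ and $\beta^+:=(1-\alpha)\beta$. Then $\beta(ih)=\beta^+(h)+e_i$ and $Q_\beta=-\alpha\norm{\beta(h)-\beta(h')}^2$. The integer $h_t$ can occur in $h'$ only at a position greater than $t$. So the coefficient of $e_{h_t}$ in $\beta(h)-\beta(h')$ is at least $\alpha(1-\alpha)^t$, and $Q_\beta\le-\alpha^3(1-\alpha)^{2t}$. For a sufficiently large constant $b$,
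\[
\Gamma:=b\beta\oplus\bigoplus_{m\ge1}5m^{-q/2}\gamma_m ,
\]
with $\Gamma^+$ defined likewise and $\eta_i:=be_i\oplus0$, has the required properties. It is bounded because $q>1$.
\end{proof}

Next we introduce the time scales. Put
\[
r:=\frac{1+q}{q^2}\in[q,2),\qquad N_j:=8^{r^j},\qquad\ell_j:=N_j^{1/q},\qquad\lambda_j:=e^{-1/N_j}\qquad(j\in\Nbb).
\]
These choices give $N_{j+1}=N_j^r$ and $N_j\ell_j=N_{j+1}^q$. Define new weights
\[
\omega_j(s):=A_j\lambda_j^s\min\{s/\ell_j,1\},
\]
with $A_j>0$ chosen so that $\sum_s\omega_j(s)^2=1$. The terms with $\ell_j\le s\le\ell_j+N_j$ show that $A_j^2\lesssim1/N_j$. The differences
\[
g_j(s):=\omega_j(s+1)-\lambda_j\omega_j(s)
\]
lie in $[0,A_j/\ell_j]$, vanish for $s\ge\ell_j$, and have sum at most $A_j$. Since $\Delta\omega_j=g_j-(1-\lambda_j)\omega_j$, we obtain, for all $n\in\Nbb$,
\begin{equation}\label{eq:tails}
\sum_{s\ge n}\omega_j(s)^2\lesssim e^{-n/N_j},\qquad\sum_{s\ge n}(\Delta\omega_j(s))^2\lesssim N_{j+1}^{-q}\,e^{-n/N_j}.
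\end{equation}
Because $\omega_j(0)=0$, both
\[
a_j(h):=\sum_{s\ge0}(-1)^s\omega_j(s)e_{h_s}\quad\text{and}\quad a_j^+(h):=\sum_{s\ge0}(-1)^s\omega_j(s+1)e_{h_s}
\]
are unit vectors, and $a_j(ih)=-a_j^+(h)$. The sign records the parity of the time. It cancels in the Hilbert space tensor products
\[
\tau_j:=a_{j-1}\otimes a_j,\qquad\tau_j^+:=a_{j-1}^+\otimes a_j^+\qquad(j\ge1),
\]
which satisfy $\tau_j(ih)=\tau_j^+(h)$.

\begin{lemma}[defect of the tensor levels]\label{l:levels}
Uniformly in $J\ge1$ and in the histories,
\[
\sum_{j=1}^JQ_{\tau_j}\lesssim(1+t)^{-q}\qquad\text{and}\qquad\sum_{j=1}^J\norm{\tau_j^+(h)-\tau_j(h)}^2\lesssim1 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tails} with $n=0$, $\norm{a_j^+(h)-a_j(h)}^2\lesssim N_{j+1}^{-q}$. This gives the second bound. For the first we will use
\begin{equation}\label{eq:lacunary}
\sum_jN_j^{-q}e^{-t/N_j}+\sum_j\ell_j^{-q}e^{-t/\ell_j}\lesssim(1+t)^{-q}.
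\end{equation}
Indeed, both sequences grow at least geometrically. Bound the exponential by $1$ when $N_j\ge1+t$, and by a multiple of $(N_j/(1+t))^{q+1}$ otherwise; the same works for $\ell_j$.

Put $u_j:=a_j(h)-a_j(h')$ and $p_j:=\norm{u_j}^2/4\in[0,1]$. Define $u_j^+$ and $p_j^+$ likewise, and let $d_j:=p_j^+-p_j$. Only terms with $s\ge t$ contribute to $u_j$ and $u_j^+$, so by \eqref{eq:tails}
\begin{equation}\label{eq:p}
p_j+p_j^+\lesssim e^{-t/N_j},\qquad\norm{u_j^+-u_j}^2\lesssim N_{j+1}^{-q}e^{-t/N_j}.
\end{equation}
The coordinates of
\[
u_j^+-\lambda_ju_j=\sum_{s\ge t}(-1)^sg_j(s)(e_{h_s}-e_{h'_s})
\]
have absolute sum at most $2A_j\1_{\{t<\ell_j\}}$. Each coordinate of $u_j^++\lambda_ju_j$ is at most $4A_j$ in absolute value. Taking the inner product of these two vectors gives $|p_j^+-\lambda_j^2p_j|\le2A_j^2\1_{\{t<\ell_j\}}$. Since $N_j=\ell_j^q$, we obtain a one-sided and a two-sided bound:
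\begin{equation}\label{eq:d}
d_j\le2A_j^2\1_{\{t<\ell_j\}}\lesssim\ell_j^{-q}e^{-t/\ell_j},\qquad|d_j|\lesssim N_j^{-1}e^{-t/N_j}.
\end{equation}

We first estimate the change of the squared distance. As $\ip{a_j(h)}{a_j(h')}=1-2p_j$,
\begin{equation}\label{eq:tensor}
\norm{\tau_j(h)-\tau_j(h')}^2=2-2(1-2p_{j-1})(1-2p_j).
\end{equation}
The sum of these terms over $1\le j\le J$ equals $4\big(p_J-p_0+2\sum_{j=1}^Jp_{j-1}(1-p_j)\big)$. Passing from $\tau_j$ to $\tau_j^+$ changes it by
\[
4\Big(d_J-d_0+2\sum_{j=1}^Jd_{j-1}(1-p_j^+)-2\sum_{j=1}^Jp_{j-1}d_j\Big).
\]
The terms $d_J$ and $d_{j-1}(1-p_j^+)$ are bounded above by the first estimate in \eqref{eq:d}. Further, $|d_0|\lesssim e^{-t/N_0}$. Since $r\ge q$, we also have $p_{j-1}|d_j|\lesssim N_j^{-1}e^{-t/N_{j-1}}\le N_{j-1}^{-q}e^{-t/N_{j-1}}$. By \eqref{eq:lacunary}, the change is at most a constant times $(1+t)^{-q}$.

It remains to estimate the last term of the defect. We have
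\[
\tau_j(h)-\tau_j(h')=a_{j-1}(h)\otimes u_j+u_{j-1}\otimes a_j(h').
\]
On passing to $\tau_j^+$, this vector changes by
\begin{multline*}
(a_{j-1}^+-a_{j-1})(h)\otimes u_j^++a_{j-1}(h)\otimes(u_j^+-u_j)\\
+(u_{j-1}^+-u_{j-1})\otimes a_j^+(h')+u_{j-1}\otimes(a_j^+-a_j)(h').
\end{multline*}
By \eqref{eq:tails} and \eqref{eq:p}, each of the four terms has squared norm $\lesssim N_j^{-q}e^{-t/N_j}$. Another application of \eqref{eq:lacunary} completes the proof.
\end{proof}

By Lemmas \ref{l:slack} and \ref{l:levels} there is a constant $K$, independent of $J$, such that
\[
\varphi:=K\Gamma\oplus\tau_1\oplus\dots\oplus\tau_J,\qquad\varphi^+:=K\Gamma^+\oplus\tau_1^+\oplus\dots\oplus\tau_J^+
\]
have the following properties, where we now write $\eta_i$ for $K\eta_i\oplus0$:
\begin{equation}\label{eq:phi}
\begin{gathered}
Q_\varphi\le0,\qquad\varphi(ih)=\varphi^+(h)+\eta_i,\\
\norm{\varphi(h)}\le\sqrt J+O(1),\qquad\norm{\varphi^+(h)-\varphi(h)}+\norm{\eta_i}\lesssim1 .
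\end{gathered}
\end{equation}
Given $k$, we take for $J$ the least positive integer with $N_{J-1}\ge k$. Then $J\to\infty$ as $k\to\infty$, and
\begin{equation}\label{eq:J}
J\le\frac{\log_2\log k}{\log_2r}+O(1).
\end{equation}
A history \emph{of length $l$} is one that consists of $l$ positive integers followed by $-1,-2,-3,\dots$.

\begin{lemma}[separation of consecutive times]\label{l:sep}
As $k\to\infty$, we have $\norm{\varphi(h)-\varphi(h')}\ge2-o(1)$, uniformly over histories $h$ of length $k$ and $h'$ of length $k+1$.
\end{lemma}
\begin{proof}
Let $n:=\lceil\sqrt{N_{J-1}N_J}\rceil$. Then $n/N_{J-1}\to\infty$ and $(n+k)/N_J\to0$. Prefix $h$ and $h'$ with the same $n$ unused positive integers to obtain $\bar h$ and $\bar h'$. By \eqref{eq:phi}, prefixing a common integer does not increase the distance. Hence
\[
\norm{\varphi(h)-\varphi(h')}\ge\norm{\tau_J(\bar h)-\tau_J(\bar h')} .
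\]
For the pair $(\bar h,\bar h')$ we have $t\ge n$, so $p_{J-1}\to0$ by \eqref{eq:p}. On the other hand, $\bar h_s=\bar h'_{s+1}$ for all $s\ge n+k$. Grouping the corresponding terms, which have opposite signs, gives
\[
\norm{a_J(\bar h)+a_J(\bar h')}\le2A_J\sqrt{n+k+1}+\Big(\sum_s(\Delta\omega_J(s))^2\Big)^{1/2}\to0 .
\]
Thus $p_J\to1$, and the right-hand side of \eqref{eq:tensor} with $j=J$ tends to $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For an RFI on the unit ball, Proposition \ref{p:exist} provides a stationary solution in the ball. So Theorem \ref{t:rate} applies with $\sigma\le1$ and $R\le2$, and the upper limit is at most $2$.

For the lower bound let $I:=\{1,\dots,(k+1)^3\}$, with $\xi$ uniformly distributed. Let $\mathcal{H}$ be the finite set of histories of length at most $k+1$ whose positive entries lie in $I$. Let $E$ be the Euclidean space spanned by the vectors $\varphi(h)$ and $\varphi^+(h)$ for $h\in\mathcal{H}$, and $\eta_i$ for $i\in I$. By \eqref{eq:identity} and \eqref{eq:phi}, the assignment
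\[
\Theta\varphi(h):=\varphi(h)+\tfrac1\alpha\big(\varphi^+(h)-\varphi(h)\big)\qquad(h\in\mathcal{H})
\]
is well defined and nonexpansive. Its arguments and values lie in a ball about the origin of radius $\rho_0=\sqrt J+O(1)$. Extend $\Theta$ to $E$ by Proposition \ref{p:tools}(c), and compose the extension with the projector onto that ball. Then
\[
F:=(1-\alpha)\Id+\alpha\Theta
\]
is $\alpha$-fne. The mappings $T_i:=F+\eta_i$ send the ball of radius $\rho:=\rho_0+\max_i\norm{\eta_i}/\alpha=\sqrt J+O(1)$ into itself. Moreover, $T_i\varphi(h)=\varphi(ih)$ whenever $h\in\mathcal{H}$ and $i$ does not occur in $h$.

Start the RFI at $\varphi(-1,-2,\dots)$. The first $k+1$ indices are distinct with probability at least $1-1/(2k+2)$. On that event, $X_k$ and $X_{k+1}$ are images of histories of lengths $k$ and $k+1$. Under any coupling of $\mu_k$ and $\mu_{k+1}$, both coordinates are of this form with probability at least $1-1/(k+1)$. Lemma \ref{l:sep} gives $W_1(\mu_k,\mu_{k+1})\ge2-o(1)$.

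Rescale by $1/\rho$ to obtain an iteration of the form \eqref{eq:noisy} on the unit ball. By \eqref{eq:J}, the rescaled laws satisfy
\[
W_2(\mu_k,\mu_{k+1})\ge W_1(\mu_k,\mu_{k+1})\ge\frac{2\sqrt{\log_2r}-o(1)}{\sqrt{\log_2\log k}} .
\]
Finally let $q\downarrow1$, so that $r\uparrow2$.
\end{proof}

\begin{rem}[a single iteration]
Let $0<\varepsilon_k=o((\log\log k)^{-1/2})$, and choose $k_j\uparrow\infty$ with $\varepsilon_{k_j}\sqrt{\log\log k_j}\le4^{-j}$. Take the orthogonal direct sum of the examples for $k_j$, scaled by $2^{-j}$ and driven by independent noise. This is one iteration \eqref{eq:noisy} in $\ell^2$, with bounded iterates, for which $\limsup_kW_2(\mu_k,\mu_{k+1})/\varepsilon_k=\infty$. So no faster rate holds even if the constant may depend on the iteration.
\end{rem}

\section{Examples: Stochastic Optimization and Inconsistent Feasibility}\label{sec:examples}

\subsection{Stochastic gradient and projection methods}

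Let $A_i:H\to H$ be jointly measurable, and suppose that for some $L>0$ and all $x,y\in H$
\[
\E\norm{A_\xi x-A_\xi y}^2\le L\,\E\ip{A_\xi x-A_\xi y}{x-y}<\infty .
\]
This holds for $L$-Lipschitz gradients of convex functions \cite[Corollary 18.17]{BC}, but it does not require the individual $A_i$ to be monotone. For $0<\gamma<2/L$, expanding the square shows that $T_i:=\Id-\gamma A_i$ is $\alpha$-fne in expectation with $\alpha=\gamma L/2$. Theorem \ref{t:conv} therefore applies to the constant-step stochastic gradient method whenever an invariant measure exists.

Now let $P_G$ be the projector onto a nonempty bounded closed convex set $G$. It is $1/2$-fne. The inequality $(1-\alpha)(a+b)^2\le\frac{1-\alpha}{\alpha}a^2+b^2$ shows that $P_GT_i$ is $1/(2-\alpha)$-fne in expectation, and Proposition \ref{p:exist} provides an invariant measure. Hence Theorem \ref{t:conv} applies to the projected method without further hypotheses, and Theorem \ref{t:rate} applies for all $\mu_0\in\Pscr_2(H)$.

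Random projections onto closed convex sets $C_i\subset H$ are covered with $\alpha=1/2$, whether or not the sets intersect. In $\mathbb{R}^n$, if an invariant measure exists, Theorem \ref{t:conv}(iii) strengthens convergence in distribution to almost sure convergence of $X_k-Z_k$.

\subsection{A periodic iteration on a tree}

In a Hadamard space $(\mathcal{X},d)$, regularity in expectation is defined in \cite{HLS20} by replacing $\norm{(x-x^+)-(y-y^+)}^2$ in \eqref{eq:A} with the transport discrepancy
\[
\psi=d^2(x^+,x)+d^2(y^+,y)+d^2(x^+,y^+)+d^2(x,y)-d^2(x^+,y)-d^2(x,y^+),
\]
where $x^+=T_\xi x$ and $y^+=T_\xi y$. Corollary \ref{c:subsets} is false in this generality.

Let $\mathcal{X}$ consist of three half-lines glued at their endpoints. Write $(a,s)$ for the point at distance $s$ from the center on the leg $a\in\Zbb/3\Zbb$. Let $G:=\{(a,s)\mid s\in\{5,6\}\}$, let $\xi$ be uniform on $\Zbb/3\Zbb$, and define
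\[
T_i(a,s):=\begin{cases}(i,\,11-s)&\text{if }a\ne i,\\(i+1,\,11-s)&\text{if }a=i.\end{cases}
\]
Two distinct points on the same leg are moved together to another leg. They stay at distance $1$, and $\psi=121+121+1+1-144-100=0$. Two points on different legs have $d^2(x,y)\ge100$. They land on a common leg with probability $1/3$, so $\E\,d^2(x^+,y^+)\le(1+2\cdot144)/3<97$, while $\psi\le4\cdot144$. Thus $\Phi$ is $\alpha$-fne in expectation with $(1-\alpha)/\alpha=1/200$.

An invariant measure exists because $G$ is finite. However, the distance from the center alternates between $5$ and $6$, so $(\delta_x\Pcal^k)$ converges for no $x\in G$. The subregularity hypothesis of \cite[Theorem 2.19]{HLS20} therefore cannot simply be omitted in Hadamard spaces, even with zero violation.

\appendix
\section{Appendix}

\begin{prop}[standard facts]\label{p:tools}
\leavevmode
\begin{enumerate}[(a)]
\item A nonexpansive self-mapping of a nonempty bounded closed convex subset of a Hilbert space has a fixed point \cite[Chapter 4]{BC}.
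\item If $S:H\to H$ is nonexpansive, then $\Fix S$ is closed and convex. If $x_n\to x$ weakly and $\norm{x_n-Sx_n}\to0$, then $x\in\Fix S$ \cite[Chapter 4]{BC}.
\item A nonexpansive mapping from a subset of a Hilbert space into another Hilbert space has a nonexpansive extension to the whole space (Kirszbraun's theorem \cite[Chapter 1]{BL}).
\item Any two measures in $\Pscr_2(H)$ have an optimal coupling. A sequence converges in $W_2$ if it converges in the Prokhorov--L\'evy metric and $\norm{\cdot}^2$ is uniformly integrable along it \cite[Theorems 4.1 and 6.9]{Vil}.
\end{enumerate}
\end{prop}

\begin{lemma}[an equivariant median]\label{l:median}
There is a measurable mapping $\med:\Pscr(H)\to H$ such that $\med(\kappa*\delta_b)=\med(\kappa)+b$ for all $\kappa\in\Pscr(H)$ and $b\in H$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis $(e_j)$ and let $m_j$ be the least median of $\ip{\cdot}{e_j}$ under $\kappa$. It depends measurably on $\kappa$ and commutes with translations. Choose a ball $B$ about the origin, of radius $\rho$, with $\kappa(B)\ge3/4$. Since $|\ip{y}{e_j}|\ge|m_j|$ on a set of measure at least $1/2$, we have $m_j^2\le4\int_B\ip{y}{e_j}^2\kappa(dy)$. Hence $\sum_jm_j^2\le4\rho^2$, and we may set $\med(\kappa):=\sum_jm_je_j$.
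\end{proof}

\begin{lemma}[extension]\label{l:extend}
Let $G\subset H$ be nonempty and closed. A measurable update function that is $\alpha$-fne in expectation on $G$ extends to one with the same properties on $H$.
\end{lemma}
\begin{proof}
Fix $x_0\in G$ and define $\Theta:G\to L^2(I,\Lcal(\xi);H)$ by
\[
(\Theta x)(i):=\tfrac1\alpha\big(T_ix-T_ix_0-(1-\alpha)(x-x_0)\big).
\]
By \eqref{eq:identity}, regularity in expectation is equivalent to nonexpansiveness of $\Theta$. Extend $\Theta$ to $H$ by Proposition \ref{p:tools}(c). Choose countably valued Borel mappings $x\mapsto x_n$, $n\ge1$, with $\norm{x_n-x}\le2^{-n}$, and fix representatives of the countably many $\Theta x_n$. For each $x$, the sequence $(\Theta x_n)(i)$ converges for almost every $i$. Its limit, taken to be $0$ where it does not exist, is a jointly measurable version of $\Theta$. For $x\notin G$ put $T_ix:=T_ix_0+(1-\alpha)(x-x_0)+\alpha(\Theta x)(i)$.
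\end{proof}

\end{document}
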